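\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{hyperref}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}

\title[Deciding ultimate periodicity: a short proof]{Deciding ultimate
periodicity in linear numeration systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a linear numeration system whose greedy representations form a
regular language and whose gaps $U_{j+1}-U_j$ tend to infinity. We give a short
proof that one can decide whether a $U$-recognizable set is ultimately periodic.
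This contains both decidability theorems of Charlier, Massuir, Rigo and Rowland,
with no hypothesis on the coefficients of the recurrence or on $p$-adic
valuations. The period is bounded by means of the pigeonhole principle, the
Perron--Frobenius theorem, and the fact that distinct fractions with small
denominators cannot be close.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the vocabulary of greedy representations. Words are written, and
read by automata, from the most significant digit to the least significant one.

\begin{definition}
A \emph{numeration system} is a strictly increasing sequence of integers
$U=(U_j)_{j\ge0}$ with $U_0=1$ and $C:=\sup_j\lceil U_{j+1}/U_j\rceil<\infty$.
The \emph{value} of a word $w=w_{\ell-1}\cdots w_0$ over $\{0,\ldots,C-1\}$ is
$\val_U(w)=\sum_j w_jU_j$. The word is \emph{greedy} if each of its suffixes $v$
satisfies $\val_U(v)<U_{|v|}$. Every $y\in\N$ is the value of exactly one greedy
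word without leading zero, denoted by $\rep_U(y)$. A set $X\subseteq\N$ is
\emph{$U$-recognizable} if $\rep_U(X)$ is a regular language.
\end{definition}

If $\N$ is $U$-recognizable, then $U$ is \emph{linear}, that is, it satisfies a
linear recurrence with integer coefficients \cite{Sha}.

\begin{definition}
An integer $p\ge1$ is an \emph{eventual period} of $X\subseteq\N$ if
$y\in X\Leftrightarrow y+p\in X$ for all $y$ from some $y_0$ on. A set with an
eventual period is \emph{ultimately periodic}. Its least eventual period is its
\emph{period}, and the least corresponding $y_0$ is its \emph{preperiod}. The
eventual periods are exactly the positive multiples of the period.
\end{definition}

By Cobham's theorem \cite{Cobham}, these are the sets recognizable in all
integer bases at once. It is therefore natural to try to detect them from an
automaton.

\begin{problem}\label{pb}
From deterministic finite automata (DFAs) accepting $\rep_U(\N)$ and
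$\rep_U(X)$, determine whether $X$ is ultimately periodic.
\end{problem}

\medskip

\textbf{What is known.} Honkala \cite{Honkala} settled the case of integer bases
by bounding the period and the preperiod in terms of the automaton. When a finite
automaton recognizes addition, as in Pisot systems, ultimate periodicity is a
sentence of a decidable theory \cite{BH}; see also \cite{ARS}. Bell, Charlier,
Fraenkel and Rigo \cite{BCFR} extended Honkala's method to systems whose gaps
tend to infinity and for which the number of residues taken infinitely often by
$(U_j\bmod m)_{j\ge0}$ tends to infinity with $m$.

Charlier, Massuir, Rigo and Rowland \cite{CMRR} assume that $\N$ is
$U$-recognizable and that the gaps are unbounded and ultimately non-decreasing.
They solve Problem~\ref{pb} when the coefficients of the recurrence have gcd~$1$
\cite[Thm.~37]{CMRR}. For a larger gcd they solve it under a further hypothesis
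on how fast the $U_j$ become divisible by powers of the primes dividing this gcd
\cite[Thm.~38]{CMRR}. Checking that hypothesis leads to $p$-adic analysis, and for
their running example it is left to a conjecture on the digits of a $2$-adic
number.

Finally, Durand \cite{Durand} and Mitrofanov \cite{Mitrofanov} proved that
ultimate periodicity is decidable for all morphic words. As noted in
\cite{Durand}, this solves Problem~\ref{pb} in general. Both proofs reduce the
question to primitive substitutions, which are then handled with return words
\cite{DurandPrim} or with Rauzy schemes.

\medskip

\textbf{Our contribution.} We give a short direct solution of Problem~\ref{pb}
for all systems whose gaps tend to infinity (Theorem~\ref{thm:main}). It covers
Theorems~37 and~38 of \cite{CMRR} at once and drops their arithmetic hypotheses.
In view of \cite{Durand,Mitrofanov}, the novelty lies in the proof and not in the
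statement. Apart from basic linear algebra and automata theory, we use only the
Perron--Frobenius theorem. We do not factor the period, we do not bound the
preperiod, and no valuation or substitution appears.

Here is the idea. Suppose that the automata have at most $n$ states and that $X$
has period $p$. Let $M$ be the first index with $U_M\ge p$. The pigeonhole
principle gives a positive $k\le n$ such that $kU_j/p$ is an integer \emph{as soon
as $j\ge M+3n$}. The first few of these integers are bounded independently of $p$,
so the corresponding ratios $U_{j+u}/U_j$ are fractions with bounded denominators.
For a suitable $u$, these ratios converge. If $p$ is large, many consecutive
ratios must then be equal, and $U$ is essentially an integer base.

The strategy of bounding the period is Honkala's. Testing an automaton on words
with widely spaced ones comes from \cite{BCFR} and is also used in
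\cite[Prop.~27]{CMRR}. What we add is the control of the index at which
divisibility starts, and its use through small denominators. Other borrowings are
indicated where they occur.

\begin{example}
Consider the recurrences
\begin{align*}
U_{j+3}&=12\,U_{j+2}+6\,U_{j+1}+12\,U_j,\\
U_{j+4}&=2\,U_{j+3}+2\,U_{j+2}+2\,U_j
\end{align*}
studied in \cite[Sec.~6]{CMRR}. The procedure of that paper is shown to apply to
the first one only under a conjecture, and the analysis of the second one is left
unfinished. In both cases the gaps clearly tend to infinity, so
Theorem~\ref{thm:main} applies for all initial conditions making $\N$
recognizable.
\end{example}

Section~\ref{sec:setting} fixes the hypotheses, and Section~\ref{sec:lemmas}
proves four routine lemmas. The divisibility property is established in
Section~\ref{sec:states}, and the theorem is deduced in Section~\ref{sec:cases}.

\section{The setting}\label{sec:setting}

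Two assumptions are in force throughout.
\begin{itemize}
\item[(A1)] The set $\N$ is $U$-recognizable.
\item[(A2)] $U_{j+1}-U_j\to+\infty$ as $j\to+\infty$.
\end{itemize}
The first is hypothesis (H1) of \cite{CMRR}. The second follows from their (H2)
and (H3), because an unbounded and ultimately non-decreasing sequence tends to
infinity.

Let $L=0^*\rep_U(\N)$ be the language of all greedy words. The map $\val_U$ is a
bijection from the words of length $j$ in $L$ onto $\{0,\ldots,U_j-1\}$. From the
input we build complete DFAs $\mathcal N$ and $\mathcal A$ accepting $L$ and
$0^*\rep_U(X)$ respectively. Thus $\mathcal A$ accepts a word of $L$ if and only
if its value is in $X$. Let $n$ be the larger of their numbers of states, and set
\[
u=n!\qquad\text{and}\qquad R_j=\frac{U_{j+u}}{U_j}.
\]

Let $\Gamma$ be the adjacency matrix of $\mathcal N$, restricted to the states
that lie on an accepting path. Counting the words of length $j$ in $L$ gives
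\begin{equation}\label{eq:matrix}
U_j=\alpha\,\Gamma^j\,\omega\qquad(j\ge0),
\end{equation}
where $\alpha$ and $\omega$ are the indicator vectors of the initial state and of
the final states. By the Cayley--Hamilton theorem, $U$ satisfies the recurrence
given by the characteristic polynomial of $\Gamma$, which is monic of degree at
most $n$ with integer coefficients.

\section{Some routine lemmas}\label{sec:lemmas}

Call a word \emph{sparse} if it belongs to $\{0,10^n\}^*$. The first lemma is a
variant of \cite[Lemma~14]{CMRR}, and it is our only use of (A2).

\begin{lemma}\label{lem:sparse}
If $s$ is sparse and $w\in L$, then $sw\in L$.
\end{lemma}

\begin{proof}
Since $0L\subseteq L$, it is enough to treat $s=10^n$. By (A2), we have
$U_{z+|w|}+\val_U(w)<U_{z+|w|+1}$, and hence $10^zw\in L$, for all large $z$. Two
of the words $1,10,\ldots,10^n$ reach the same state of $\mathcal N$. So the state
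reached by $10^n$ is also reached by $10^z$ for arbitrarily large $z$, and
$10^nw\in L$.
\end{proof}

\begin{lemma}\label{lem:constant}
If $R_j$ takes the same value at $n$ consecutive indices $j\ge n$, then the
sequence $(R_j)_{j\ge n}$ is constant.
\end{lemma}

\begin{proof}
Remove the zero roots from the characteristic polynomial of $\Gamma$. This gives a
recurrence of order at most $n$ that is satisfied by $(U_j)_{j\ge n}$ and can be
run both forwards and backwards. If $r$ is the common value, then
$(U_{j+u}-rU_j)_{j\ge n}$ satisfies this recurrence and has $n$ consecutive
zeroes. It is therefore identically zero.
\end{proof}

We use the Perron--Frobenius theorem in the following form
\cite[Chap.~XIII]{Gantmacher}. \emph{If a non-negative square matrix of size at
most $n$ has spectral radius $\rho>0$, then each of its eigenvalues of modulus
$\rho$ is $\rho$ times a root of unity of order at most $n$.} The asymptotics
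derived from it below are classical; compare \cite[Def.~18]{CMRR}.

\begin{lemma}\label{lem:converge}
Given a rational $\varepsilon>0$, one can compute an index $J$ such that
$|R_i-R_j|<\varepsilon$ for all $i,j\ge J$.
\end{lemma}

\begin{proof}
Let $\rho$ be the spectral radius of $\Gamma$. It is positive, since $\Gamma$ is
not nilpotent by \eqref{eq:matrix}. The paths of length $j$ between two given
states can be completed into accepting paths by a fixed prefix and a fixed suffix,
each of length less than $n$. So the entries of $\Gamma^j$ are at most $U_{j+2n}$,
and $\rho^j\le n\,U_{j+2n}$.

By Perron--Frobenius, $b=\rho^u$ is the only eigenvalue of $\Gamma^u$ of maximal
modulus. For $0\le r<u$ and $i\ge n$, the Jordan form of $\Gamma^u$ and
\eqref{eq:matrix} give
\[
U_{ui+r}=P_r(i)\,b^i+\sum_{0<|\lambda|<b}P_{r,\lambda}(i)\,\lambda^i,
\]
where $\lambda$ ranges over eigenvalues of $\Gamma^u$ and the $P_r,P_{r,\lambda}$
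are polynomials. The inequality above shows that $P_r\ne0$. If $c_ri^{d_r}$ is the
leading term of $P_r(i)$, then
\[
U_{ui+r}=c_r\,i^{d_r}\,b^i\,\bigl(1+\theta_r(i)\bigr)
\quad\text{with}\quad|\theta_r(i)|\le\kappa/i
\]
for some constant $\kappa$. The eigenvalues and the coefficients of the
polynomials are algebraic numbers that can be computed exactly from
\eqref{eq:matrix}, so a suitable $\kappa$ can be computed as well. Hence
\[
R_{ui+r}=b\,\Bigl(1+\frac1i\Bigr)^{d_r}\,\frac{1+\theta_r(i+1)}{1+\theta_r(i)}
\]
tends to $b$ at a computable rate, for each of the $u$ values of $r$.
\end{proof}

Testing a given period is known to be easy; see \cite{BCFR} for the automaton
below and \cite{HHK} for the analogous test on morphic words.

\begin{lemma}\label{lem:test}
Given $P\ge1$, one can decide whether $P$ is an eventual period of $X$.
\end{lemma}

\begin{proof}
The answer is positive if and only if, for each $r<P$, one of the sets
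$(P\N+r)\cap X$ and $(P\N+r)\setminus X$ is finite. Reading a word from right to
left, a finite automaton can compute its value modulo $P$: it stores the partial
sum and $(U_j,\ldots,U_{j+n-1})$ modulo $P$, and updates the latter by the
recurrence. We can therefore build DFAs for the representations of both sets, and
finiteness of a regular language is decidable.
\end{proof}

\section{Number of states and divisibility}\label{sec:states}

The next statement is the heart of the proof. What matters is that the threshold
$M+3n$ involves neither the preperiod of $X$ nor the prime factors of $p$.

\begin{prop}\label{prop:div}
Suppose that $X$ is ultimately periodic with period $p$, and let $M$ satisfy
$U_M\ge p$. Then there exists $k\in\{1,\ldots,n\}$ such that $p$ divides $kU_j$
for all $j\ge M+3n$.
\end{prop}

\begin{proof}
Fix a state $q$ of $\mathcal A$ that is reached by $10^z$ for infinitely many $z$.
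We claim that if two sparse words $s,t$ of equal length lead from $q$ to the same
state, then
\begin{equation}\label{eq:claim}
\val_U(s0^j)\equiv\val_U(t0^j)\pmod p\qquad\text{for all }j\ge M.
\end{equation}
Indeed, fix $j\ge M$. Choose $z\ge n$ such that $10^z$ reaches $q$ and such that
$y=\val_U(10^zs0^j)$ and $y'=\val_U(10^zt0^j)$ exceed the preperiod of $X$. For
every $w\in L$ of length $j$, the words $10^zsw$ and $10^ztw$ are in $L$ by
Lemma~\ref{lem:sparse}, and $\mathcal A$ accepts both or neither. Thus
\[
y+r\in X\iff y'+r\in X\qquad\text{for }0\le r<U_j.
\]
Both sides are $p$-periodic in $r$ and $U_j\ge p$, so this holds for all $r\ge0$.
Hence $|y-y'|$ is zero or an eventual period, and so it is a multiple of $p$.
Since $y-y'=\val_U(s0^j)-\val_U(t0^j)$, the claim follows.

We now apply the pigeonhole principle twice. First, two of the $n+1$ sparse words
\[
0^{n-i}\,1\,0^{n+i}\qquad(0\le i\le n)
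\]
lead from $q$ to the same state, say those with indices $i<i'$. By
\eqref{eq:claim}, $U_{j+n+i}\equiv U_{j+n+i'}\pmod p$ for all $j\ge M$. So the
sequence $(U_j\bmod p)_{j\ge M+2n}$ is periodic with period $T=i'-i\le n$.

Next, choose a multiple $e$ of $T$ with $2n<e\le3n$, and consider the $n+1$ sparse
words
\[
s_i=0^{(n-i)e}\,(10^{e-1})^i\qquad(0\le i\le n).
\]
By the periodicity just obtained, $\val_U(s_i0^j)\equiv i\,U_{j+e-1}\pmod p$ for
all $j\ge M$. Two of these words, say $s_i$ and $s_{i+k}$ with $1\le k\le n$, lead
from $q$ to the same state. By \eqref{eq:claim}, $p$ divides $kU_{j+e-1}$ for all
$j\ge M$.
\end{proof}

\section{The two cases}\label{sec:cases}

By Lemma~\ref{lem:constant}, comparing $R_n,\ldots,R_{2n-1}$ tells us whether
$(R_j)_{j\ge n}$ is constant. In each case we compute a bound for the period.

\subsection{The ratios are not constant}

\begin{prop}\label{prop:generic}
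Suppose that $(R_j)_{j\ge n}$ is not constant. Let $H=nC^{4n}$, and let $J$ be
given by Lemma~\ref{lem:converge} for $\varepsilon=H^{-2}$. If $X$ is ultimately
periodic with period $p$, then $p\le U_J$.
\end{prop}

\begin{proof}
Assume that $p>U_J$. Let $M>J$ be the index with $U_{M-1}<p\le U_M$, and take $k$
from Proposition~\ref{prop:div}. For $M+3n\le j<M+4n$, the ratio
\[
R_j=\frac{kU_{j+u}/p}{kU_j/p}
\]
is a quotient of two integers, and its denominator satisfies
\[
kU_j/p\le nC^{4n}\,U_{M-1}/p<H.
\]
Two distinct fractions with denominators less than $H$ differ by more than
$H^{-2}$. By the choice of $J$, these $n$ consecutive ratios are therefore equal.
This contradicts Lemma~\ref{lem:constant}.
\end{proof}

\subsection{The ratios are constant}

Here we pass to an integer base, as in \cite[Prop.~49]{CMRR} and \cite{Frougny}.
We then finish with a pumping argument, in the spirit of the use of definite
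languages in \cite{LRRV}.

\begin{prop}\label{prop:base}
Suppose that $(R_j)_{j\ge n}$ is constant. One can compute $P\ge1$ such that, if
$X$ is ultimately periodic, then its period divides $P$.
\end{prop}

\begin{proof}
The constant is a rational number $b>1$. Since $b^iU_n=U_{n+iu}$ is an integer for
every $i$, so is $b$. Pad the representation of an element of $X$ with leading
zeroes and write it as $w_\ell\cdots w_1w_0$, with $|w_0|=n+u$ and $|w_i|=u$ for
$i\ge1$. Its value is $\sum_i d_ib^i$, where $d_0=\val_U(w_0)$ and
$d_i=\val_U(w_i0^n)$ for $i\ge1$. The words $d_\ell\cdots d_0$ so obtained form a
regular language over a finite set of non-negative digits. Propagating the carries
from right to left turns them into ordinary base-$b$ expansions. The carries never
exceed the largest digit, so a finite transducer does this. We can thus compute a
complete DFA $\mathcal B$, with $m$ states say, that accepts the set $\rep_b(X)$
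of base-$b$ expansions of the elements of $X$. Put
\[
K=n!\,U_n\qquad\text{and}\qquad P=Kb^{m^2}.
\]

Suppose that $X$ is ultimately periodic with period $p$. By
Proposition~\ref{prop:div}, $p$ divides $n!\,U_{n+iu}=Kb^i$ for all large $i$. Let
$y$ exceed the preperiod, and consider the words $w$ such that $\mathcal B$
accepts exactly one of $\rep_b(y)\,w$ and $\rep_b(y+K)\,w$. The two values differ
by $Kb^{|w|}$, so there are only finitely many such words $w$. They form a
language accepted by a DFA with $m^2$ states, so none of them has length $m^2$.
This means that
\[
yb^{m^2}+r\in X\iff yb^{m^2}+r+P\in X\qquad\text{for }0\le r<b^{m^2}.
\]
As this holds for all large $y$, the integer $P$ is an eventual period of $X$.
\end{proof}

\subsection{The decision procedure}

\begin{theorem}\label{thm:main}
There is an algorithm which, given DFAs accepting $\rep_U(\N)$ and $\rep_U(X)$ for
a numeration system $U$ with $U_{j+1}-U_j\to+\infty$, decides whether $X$ is
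ultimately periodic.
\end{theorem}

\begin{proof}
Determine whether $(R_j)_{j\ge n}$ is constant. If it is not, let $P=(U_J)!$ with
$J$ as in Proposition~\ref{prop:generic}. If it is, take $P$ from
Proposition~\ref{prop:base}. In both cases, $X$ is ultimately periodic if and only
if $P$ is an eventual period of $X$. Lemma~\ref{lem:test} decides this.
\end{proof}

\section{Concluding remarks}

For the gcd~$1$ theorem of \cite{CMRR}, the second case is not even needed.
Indeed, if $U_{j+u}=bU_j$ for all large $j$, then the polynomial of the shortest
recurrence ultimately satisfied by $U$ divides $x^u-b$. It is therefore a power of
$x$ modulo any prime factor of $b$, and such a prime divides all the coefficients
of the recurrence.

The $p$-adic difficulties met in \cite{CMRR} come from bounding the valuation of
each individual term $U_j$. Proposition~\ref{prop:div} replaces this by a much
easier question: can all the terms from $U_j$ on have a common divisor comparable
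to $U_j$? The proof of Proposition~\ref{prop:generic} shows that this fails for
large $j$, unless $U$ ultimately satisfies $U_{j+u}=bU_j$. These exceptional
systems are the ones singled out in the last section of \cite{CMRR}. A related
dichotomy governs the automaticity of substitutive sequences \cite{KM}.

We have bypassed, and not reproved, the auxiliary lower bound on the number of
states in \cite[Thm.~36]{CMRR}, and we say nothing about the $2$-adic conjecture
of that paper. Our argument also relies on (A2), so it does not recover the
theorem of Durand and Mitrofanov for arbitrary morphic words.

\end{document}
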